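# Counting theta graphs over spherical 3-manifold groups without character tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodani and Watanabe computed the dimensions of the spaces of theta graphs decorated by the fundamental group of a spherical 3-manifold. Their proof works through the character table of each family of groups. We give a short proof that treats all the non-cyclic families together. The dimensions are averages of centralizer orders and of numbers of square and cube roots, and these can be read off from the rotation axes of a polyhedral group. We also give a short proof of the accompanying universality theorems for the Θ-invariant.

## 1. The theorem

Let $G$ be a finite group and let $K\subset\mathbb CG$ be the kernel of the augmentation. The group $G\times G$ acts on $\mathbb CG$ by $x\mapsto gxh^{-1}$, and $\mathbb Z_2$ acts by the linear extension $\iota$ of $x\mapsto x^{-1}$. For $W=\mathbb CG$ or $K$, put
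$$\mathcal S(W)=(\operatorname{Sym}^3W)_{G\times G},\qquad \mathcal A(W)=\mathcal S(W)^{\mathbb Z_2}.$$
These are the spaces $\mathscr S^{\rm odd}_\Theta(W)$ and $\mathscr A^{\rm odd}_\Theta(W)$ of [KW]. We want to compute
$$a=\dim\mathcal A(\mathbb CG),\qquad a'=\dim\mathcal A(K).$$

By the classical classification ([Mi], [Wo, §7.5]), the finite groups acting freely and orthogonally on $S^3$ are exactly the cyclic groups and the groups $G=\mathbb Z_m\times G_0$ with $\gcd(m,|G_0|)=1$ and $G_0$ in the table below.

To each such product we attach a rotation group $\Gamma\subset SO(3)$ and an integer $n$. Here $D_p,T,O,I$ denote the dihedral, tetrahedral, octahedral and icosahedral groups, of orders $2p,12,24,60$. In every row, $|G|=2n|\Gamma|$.

| $G_0$ | relations | $\Gamma$ | $n$ |
|---|---|---|---|
| $D^*_{4p}$, $p\ge1$ | $x^2=(xy)^2=y^p$ | $D_p$ | $m$ |
| $T^*,O^*,I^*$ | $(xy)^2=x^3=y^q$, with $q=3,4,5$ | $T,O,I$ | $m$ |
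| $D'_{2^{k+2}p}$, $k\ge0$, $p\ge3$ odd | $x^{2^{k+2}}=y^p=1,\ xy^{-1}=yx$ | $D_p$ | $2^km$ |
| $T'_{8\cdot3^k}$, $k\ge1$ | $x^2=(xy)^2=y^2,\ zxz^{-1}=y,\ zyz^{-1}=xy,\ z^{3^k}=1$ | $T$ | $3^{k-1}m$ |

Write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. Let $p_3(d)$ be the number of partitions of $d$ into at most three parts, with $p_3(d)=0$ for $d<0$.

**Theorem A** ([KW, Theorem 3]). *For $G=\mathbb Z_d$, put $d_j=\gcd(j,d)$. Then*
$$a=p_3(d)=\frac{d^2+6d+3d_2+2d_3}{12},\qquad a'=p_3(d-3)=\frac{d^2-3d_2+2d_3}{12}.$$
*For $G=\mathbb Z_m\times G_0$, the dimensions are as follows.*

| $\Gamma$ | $a$ | $a'$ |
|---|---|---|
| $D_p$, $p$ even | $\frac{p^2+3p+4}6n^2+\frac{3p+2}2n+\frac{p^2+3p+6}6+\frac{[3\mid np]}3$ | $\frac{p^2+3p+4}6n^2+\frac{2p-1}2n+\frac{p^2-3}6+\frac{[3\mid np]}3$ |
| $D_p$, $p$ odd | $\frac{p^2+3p+4}6n^2+\frac{3p+1}2n+\frac{p^2+3}6+\frac{[3\mid np]}3$ | $\frac{p^2+3p+4}6n^2+(p-1)n+\frac{p^2-3p}6+\frac{[3\mid np]}3$ |
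| $T$ | $\frac{19}3n^2+6n+\frac83+\frac{[3\mid n]}3$ | $\frac{19}3n^2+\frac52n+\frac76+\frac{[3\mid n]}3$ |
| $O$ | $\frac{34}3n^2+12n+\frac{35}3$ | $\frac{34}3n^2+8n+\frac{23}3$ |
| $I$ | $\frac{74}3n^2+19n+\frac{64}3$ | $\frac{74}3n^2+\frac{29}2n+\frac{101}6$ |

Substituting the values of $n$ gives exactly cases (b)–(g) of [KW, Theorem 3].

### Previous work

Ohta and Watanabe [OW] computed $a$ and $a'$ for cyclic groups and for $I^*$. They also identified the difference $a-a'$.

The full theorem is due to Kodani and Watanabe, and theirs is the only proof I know. It occupies §4 and Appendices A and B of [KW], which is most of that paper. It first determines how inversion acts on the real, complex and quaternionic blocks of $\mathbb CG$. It then finds the irreducible characters, conjugacy classes and power maps family by family, using computer algebra for $T^*,O^*,I^*$. A further step handles the factor $\mathbb Z_m$.

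### What is new

The contribution here is the proof, which has two steps.

1. We count fixed points on $G$ itself (§2). This replaces the block decomposition and the analysis of Frobenius–Schur indicators. The resulting formula is equivalent to the one in [KW, §4.1], but it involves only centralizers and roots.
2. We evaluate that formula for all the families at once (§§3–4), using the fact that $G$ is a union of cyclic groups, one for each axis of $\Gamma$. No irreducible representation or conjugacy class is determined, and no computer is needed. After a few lines identifying $\Gamma$, the groups $D'$ and $T'$ and the factor $\mathbb Z_m$ need no separate argument.

Apart from the classification, we use only the averaging formula for invariants and standard facts about finite rotation groups. Averaging the trace on $\operatorname{Sym}^3$ is also the starting point of [OW] and [KW]. Counting orbits by centralizers and square roots goes back to Wigner and Mackey (see [CST]). Counting poles is the classical method for rotation groups.

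In §5, which is independent of §§2–4, we prove the other two main theorems of [KW]. No result of [KW] or [OW] is used in any proof.

## 2. A formula for every finite group

For $g\in G$, let $c(g)$ be the order of its centralizer, and let $r_j(g)=\#\{x\in G:x^j=g\}$. Write $\langle F\rangle$ for the average of a function $F$ on $G$. By definition of $r_j$,
$$\frac1{|G|}\sum_gF(g^j)=\langle Fr_j\rangle,\qquad\text{and in particular}\quad\langle r_j\rangle=1.\tag{1}$$

**Proposition 1.** *For every finite group $G$,*
$$12a=\langle c^2\rangle+6\langle cr_2\rangle+\langle r_2^3\rangle+2\langle r_2r_3\rangle+2\langle r_3^2\rangle,\qquad 2(a-a')=\langle c\rangle+\langle r_2^2\rangle.$$

*Proof.* The group $H=(G\times G)\rtimes\mathbb Z_2$ acts on $G$ by the permutations $x\mapsto gx^{\pm1}h^{-1}$. Invariants and coinvariants of a finite group agree over $\mathbb C$, so $\mathcal A(W)\cong(\operatorname{Sym}^3W)^H$. Since $\mathbb CG\cong K\oplus\mathbb C$ as an $H$-module,
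$$\operatorname{Sym}^3\mathbb CG\cong\operatorname{Sym}^3K\oplus\operatorname{Sym}^2\mathbb CG.$$
Hence $a-a'=\dim(\operatorname{Sym}^2\mathbb CG)^H$.

For $\sigma\in H$, let $f_i$ be the number of fixed points of $\sigma^i$ on $G$. The traces of $\sigma$ on $\operatorname{Sym}^3\mathbb CG$ and $\operatorname{Sym}^2\mathbb CG$ are
$$\tfrac16(f_1^3+3f_1f_2+2f_3)\qquad\text{and}\qquad\tfrac12(f_1^2+f_2).\tag{2}$$
Their averages over $H$ are $a$ and $a-a'$. We average over the two halves of $H$ separately.

*The maps $\sigma(x)=gxh^{-1}$.* Here $f_i=\#\{x:h^i=x^{-1}g^ix\}$. Fix $g$. Each $x$ is counted for $r_i(g^i)$ values of $h$, so the average of $f_i$ over $h$ is $r_i(g^i)$.

Also $f_1=0$ unless $h$ is conjugate to $g$. This happens for a fraction $1/c(g)$ of all $h$, and then $f_i=c(g^i)$. So the averages of $f_1^2$, $f_1^3$, $f_1f_2$ over $h$ are $c(g)$, $c(g)^2$, $c(g^2)$.

*The maps $\sigma(x)=gx^{-1}h^{-1}$.* Put $v=gh$, which is uniformly distributed on $G$. In the coordinate $y=xh$,
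$$\sigma(y)=vy^{-1},\qquad\sigma^2(y)=vyv^{-1},\qquad\sigma^3(y)=v^2y^{-1}v^{-1}.$$
The fixed point equations are $y^2=v$, $yv=vy$ and $(yv)^2=v^3$. So $f_1=r_2(v)$, $f_2=c(v)$ and $f_3=r_2(v^3)$.

By (1), the averages over the two halves are as follows.

| | $f_1^3$ | $f_1f_2$ | $f_3$ | $f_1^2$ | $f_2$ |
|---|---|---|---|---|---|
| $gxh^{-1}$ | $\langle c^2\rangle$ | $\langle cr_2\rangle$ | $\langle r_3^2\rangle$ | $\langle c\rangle$ | $\langle r_2^2\rangle$ |
| $gx^{-1}h^{-1}$ | $\langle r_2^3\rangle$ | $\langle cr_2\rangle$ | $\langle r_2r_3\rangle$ | $\langle r_2^2\rangle$ | $\langle c\rangle$ |

Average the two rows and substitute in (2). ∎

Note that $|G|\langle r_2r_3\rangle$ is the number of solutions of $x^2=y^3$. **Exactly $|G|$ of these solutions are commuting pairs.** They are the pairs $(w^3,w^2)$ with $w\in G$, and $w$ is recovered as $xy^{-1}$.

**Proof of Theorem A for $G=\mathbb Z_d$.** Here $c=d$ and $\langle r_2r_3\rangle=1$. The function $r_j$ takes only the values $0$ and $d_j$, so $\langle r_j^k\rangle=d_j^{k-1}$. Proposition 1 gives
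$$12a=d^2+6d+d_2^2+2+2d_3,\qquad 2(a-a')=d+d_2.$$
Since $d_2^2+2=3d_2$, these are the stated fractions.

Burnside's lemma for $S_3$, acting on the nonnegative solutions of $x+y+z=d$, gives
$$6p_3(d)=\binom{d+2}2+3\cdot\frac{d+d_2}2+(d_3-1)\qquad(d\ge0).$$
Thus $a=p_3(d)$. Replacing $d$ by $d-3$ changes $d_2$ to $3-d_2$ and fixes $d_3$. This gives $a'=p_3(d-3)$ for $d\ge3$. For $d=1,2$, both sides vanish. ∎

## 3. Centralizers and roots from rotation axes

Now let $G=\mathbb Z_m\times G_0$ and $N=|\Gamma|$.

The group $G$ has a central subgroup $Z$ with $G/Z\cong\Gamma$, so that $|Z|=2n$. It is generated by $\mathbb Z_m$ and the following elements.

- For $D^*,T^*,O^*,I^*$, take $(xy)^2$. It is central because it is a power of each generator.
- For $D'$, take $x^2$. It is central because $x$ inverts $y$.
- For $T'$, take $x^2$ and $z^3$. They are central because $x^2=y^2$ and conjugation by $z$ acts by $x\mapsto y\mapsto xy\mapsto yxy=x$.

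Setting these elements equal to $1$ leaves a standard presentation of $\Gamma$. In the last case it is the presentation of $T$ as $\mathbb Z_2^2\rtimes\mathbb Z_3$.

For each rotation axis $\ell$ of $\Gamma$, the rotations in $\Gamma$ about $\ell$ form a cyclic group, of order $q_\ell\ge2$ say. Let $C_\ell\subset G$ be its preimage, which has order $2nq_\ell$. A nontrivial rotation has exactly one axis, so the sets $C_\ell\setminus Z$ partition $G\setminus Z$. For $j=2,3$, let $s_j$ be the number of subgroups of order $j$ in $\Gamma$. This is the number of axes with $j\mid q_\ell$.

**Lemma 2.** *The groups $Z$ and $C_\ell$ are cyclic, and the following hold for $j\in\{2,3\}$.*

1. *If $g\in C_\ell\setminus Z$, then the centralizer of $g$ is $C_\ell$, and $r_j(g)$ is $0$ or $\gcd(j,2nq_\ell)$.*
2. *If $g\in Z$ has exactly $b$ $j$-th roots in $Z$, then $r_j(g)=b+s_j(j-b)$.*

*Proof.* Every abelian subgroup of $G$ is cyclic. Indeed, under the free action $G\subset SO(4)$ it has a common eigenvector in $\mathbb C^4$. No element other than the identity has eigenvalue $1$, so the eigenvalue embeds the subgroup in $\mathbb C^\times$. This applies to $Z$. It also applies to $C_\ell$, which is generated by $Z$ and one more element.

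(1) If $h$ commutes with $g$, then $g$ and $h$ generate a cyclic group. Its image in $\Gamma$ consists of rotations about a single axis, which must be $\ell$. So $h\in C_\ell$. In particular, every root of $g$ lies in the cyclic group $C_\ell$, which gives the claim about $r_j(g)$.

(2) A $j$-th root of $g$ outside $Z$ maps to a rotation of order $j$. So it lies over exactly one of the $s_j$ subgroups of order $j$. The preimage of such a subgroup is cyclic of order $j|Z|$, and its subgroup of $j$-th powers is $Z$. It therefore contains exactly $j$ roots of $g$, of which $j-b$ lie outside $Z$. ∎

Finally, recall the classical count of poles [Wo, §2.6]. Each axis meets $S^2$ in two poles. The poles form three $\Gamma$-orbits, of sizes $N/q_i$, where the stabilizer orders are
$$(q_1,q_2,q_3)=(2,2,p),\ (2,3,3),\ (2,3,4),\ (2,3,5)\qquad\text{for }D_p,\ T,\ O,\ I.$$
For $p=1$ the third orbit is absent. In all cases, any function $F$ with $F(1)=0$ satisfies
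$$\frac1N\sum_\ell q_\ell F(q_\ell)=\frac12\sum_{i=1}^3F(q_i).\tag{3}$$

## 4. The averages

**Centralizers.** By Lemma 2, $c=2nN$ over the identity of $\Gamma$, and $c=2nq_\ell$ over each of the $q_\ell-1$ nontrivial rotations about $\ell$. So (3) gives
$$\langle c^k\rangle=(2n)^k\Big(N^{k-1}+\frac12\sum_iq_i^{k-1}(q_i-1)\Big).\tag{4}$$

By (1), $\langle cr_2\rangle$ is the average of $c(g^2)$. There are $1+s_2$ rotations with trivial square. Each axis carries $q_\ell-\gcd(2,q_\ell)$ rotations with nontrivial square. Hence
$$\langle cr_2\rangle=n\Big(2+2s_2+\sum_i\big(q_i-\gcd(2,q_i)\big)\Big).\tag{5}$$

**Powers of $r_j$ when $j\mid2n$.** By Lemma 2, $r_j\in\{0,j\}$ except at the elements of $Z$ that have no $j$-th root in $Z$. These make up a fraction $(j-1)/(jN)$ of $G$, and there $r_j=js_j$. So $r_j^k-j^{k-1}r_j$ equals $j^k(s_j^k-s_j)$ on these elements and vanishes elsewhere. Since $\langle r_j\rangle=1$,
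$$\langle r_j^k\rangle=j^{k-1}\Big(1+\frac{(j-1)(s_j^k-s_j)}N\Big).\tag{6}$$
This gives $\langle r_2^2\rangle$ and $\langle r_2^3\rangle$ in all cases, and $\langle r_3^2\rangle$ when $3\mid n$.

**The average $\langle r_3^2\rangle$ when $3\nmid n$.** By (1), this is the average of $r_3(g^3)$. Over the $1+2s_3$ rotations with trivial cube, Lemma 2(2) applies with $b=1$ and gives $r_3(g^3)=1+2s_3$. Over any other rotation, with axis $\ell$, Lemma 2(1) gives $r_3(g^3)=\gcd(3,q_\ell)$. Using (3) in the last step,
$$\langle r_3^2\rangle=1+\frac1N\Big(2s_3(1+2s_3)+\sum_{\ell:\,3\mid q_\ell}2(q_\ell-3)\Big)=1+\frac{4s_3(s_3-1)}N+\sum_i[3\mid q_i].\tag{7}$$

**The average $\langle r_2r_3\rangle$.** We saw that $x^2=y^3$ has $|G|$ commuting solutions. By Lemma 2, two elements fail to commute exactly when their images are nontrivial rotations with different axes $\ell,\ell'$. For such a solution, $x^2=y^3$ lies in $C_\ell\cap C_{\ell'}=Z$. So the images of $x$ and $y$ have orders $2$ and $3$.

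Let $u$ be the number of pairs of subgroups of $\Gamma$, of orders $2$ and $3$, with different axes. There are $2u$ possible pairs of images. Each lifts to exactly $|Z|$ solutions, because the homomorphism $Z\times Z\to Z$, $(z_1,z_2)\mapsto z_1^2z_2^{-3}$, is onto. Hence
$$\langle r_2r_3\rangle=1+\frac{2u}N.\tag{8}$$

**End of the proof of Theorem A.** Put $t=[3\mid p]$. By (3), $s_j=\sum_{i:\,j\mid q_i}N/(2q_i)$. For $T,O,I$, no $q_i$ is divisible by $6$, so $u=s_2s_3$. In $D_p$, a subgroup of order $3$ lies on the principal axis, and $p$ half-turns have other axes, so $u=pt$. Formulas (4)–(8) now give the following values.

| | $D_p$, $p$ even | $D_p$, $p$ odd | $T$ | $O$ | $I$ |
|---|---|---|---|---|---|
| $N$ | $2p$ | $2p$ | $12$ | $24$ | $60$ |
| $s_2,\ s_3$ | $p+1,\ t$ | $p,\ t$ | $3,\ 4$ | $9,\ 4$ | $15,\ 10$ |
| $\langle c^2\rangle/n^2$ | $2p^2+6p+8$ | $2p^2+6p+8$ | $76$ | $136$ | $296$ |
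| $\langle cr_2\rangle/n$ | $3p+2$ | $3p+1$ | $12$ | $24$ | $38$ |
| $\langle r_2^3\rangle$ | $2p^2+6p+8$ | $2p^2+2$ | $12$ | $124$ | $228$ |
| $\langle r_2r_3\rangle$ | $1+t$ | $1+t$ | $3$ | $4$ | $6$ |
| $\langle r_3^2\rangle$ if $3\nmid n$ | $1+t$ | $1+t$ | $7$ | $4$ | $8$ |
| $\langle r_3^2\rangle$ if $3\mid n$ | $3$ | $3$ | $9$ | – | – |
| $\langle c\rangle/n$ | $p+3$ | $p+3$ | $7$ | $8$ | $9$ |
| $\langle r_2^2\rangle$ | $p+3$ | $p+1$ | $3$ | $8$ | $9$ |

The condition $\gcd(m,|G_0|)=1$ excludes $3\mid n$ for $O$ and $I$. For $D_p$ it forces $t=0$ when $3\mid n$, so that $\langle r_2r_3\rangle+\langle r_3^2\rangle=2+2[3\mid np]$. Proposition 1 therefore gives:

| $\Gamma$ | $12a$ | $2(a-a')$ |
|---|---|---|
| $D_p$, $p$ even | $(2p^2+6p+8)n^2+6(3p+2)n+2p^2+6p+12+4[3\mid np]$ | $(p+3)n+p+3$ |
| $D_p$, $p$ odd | $(2p^2+6p+8)n^2+6(3p+1)n+2p^2+6+4[3\mid np]$ | $(p+3)n+p+1$ |
| $T$ | $76n^2+72n+32+4[3\mid n]$ | $7n+3$ |
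| $O$ | $136n^2+144n+140$ | $8n+8$ |
| $I$ | $296n^2+228n+256$ | $9n+9$ |

These are the formulas of Theorem A. ∎

## 5. The universal Θ-invariant

We now prove Theorems 1 and 2 of [KW], which give $a'$ its topological meaning. The arguments for invariance and symmetry are the standard ones of Kontsevich [Ko], Bott–Cattaneo [BC] and Cattaneo–Shimizu [CS]. The new step is Step 4. There an explicit choice of tensors replaces the Schur functor argument of [KW], and shows that no linear combinations are needed.

### Definitions

Let $Y=S^3/G$ be a spherical 3-manifold. A *$\mathbb ZG$-homology equivalence* is a degree one map $f\colon M\to Y$ from a closed oriented 3-manifold such that the pulled-back $G$-cover $\Sigma$ of $M$ maps to $S^3$ by a homology isomorphism. Let $\mathcal H(Y)$ be the set of these maps, up to homotopy and diffeomorphism of the source.

Let $C$ be the real blow-up of $M\times M$ along the diagonal $\Delta$. Its boundary is the sphere bundle of $TM$. A positive framing $\tau$ identifies $\partial C$ with $M\times S^2$ as an oriented manifold. Let $\nu_\tau$ be the pullback to $\partial C$ of the round area form of total area $1$. The signature defect of $\tau$ is
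$$\delta(\tau)=\tfrac14p_1(X,\tau)-\tfrac34\operatorname{sign}X.$$
Here $X$ is a compact oriented 4-manifold with boundary $M$, and $p_1(X,\tau)$ is the relative Pontryagin number. By the signature theorem and Novikov additivity, $\delta(\tau)$ does not depend on $X$.

Let $W$ be a finite-dimensional $G\times G$-module with $W^{G\times G}=0$, and let $e\in W$ be fixed by the diagonal subgroup. The cover $\Sigma\times\Sigma$ makes $W$ a flat bundle on $C$, and the diagonal of $\Sigma\times\Sigma$ makes $e$ a flat section over $\partial C$. A *propagator* is a closed $W$-valued 2-form on $C$ that restricts to $\nu_\tau e$ on $\partial C$. For a $G\times G$-invariant trilinear map $B$ on $W$ and propagators $\omega_1,\omega_2,\omega_3$, put
$$\Theta_B(f)=\frac16\int_CB(\omega_1,\omega_2,\omega_3)-\frac16\,\delta(\tau)B(e,e,e).$$

The invariants of [KW] are two special cases.

- The invariant $\widehat Z$ has $W=K$ and $e=e_K:=1-\frac1{|G|}\sum_gg$. Here $B(x,y,z)=[x,y,z]$ is the class of $x\otimes y\otimes z$ in $\mathcal S(K)$.
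- The invariant $J_{E,v,\lambda}$ depends on a finite-dimensional $G$-module $E$ that is acyclic on $Y$, an invariant vector $v\in E^{\otimes3}$ and an invariant functional $\lambda$ on $E^{\otimes3}$. It has $W=\operatorname{End}E$, $e=\mathrm{id}$ and $B(\phi_1,\phi_2,\phi_3)=\lambda\big((\phi_1\otimes\phi_2\otimes\phi_3)v\big)$.

By transfer, $H^*(Y;E)=H^*(S^3;\mathbb C)\otimes E^G$. So $E$ is acyclic exactly when $E^G=0$, and $W^{G\times G}=0$ in both cases.

**Theorem B** (containing [KW, Theorems 1 and 2]). *Each $\Theta_B$ is a well-defined function on $\mathcal H(Y)$, and $\widehat Z$ takes values in $\mathcal A(K)$. The functions $J_{E,v,\lambda}$ are exactly the functions $w\circ\widehat Z$ with $w\in\mathcal A(K)^*$. In particular, $\widehat Z$ is universal among them, and $w\mapsto w\circ\widehat Z$ is an epimorphism from $\mathcal A(K)^*$ onto their span.*

### Proof

**Step 1: propagators.** The group $G$ preserves the orientation of the homology sphere $\Sigma$, so it acts trivially on $H^*(\Sigma;\mathbb C)$. By transfer,
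$$H^*(M^2;W)=H^*(\Sigma^2;\mathbb C)\otimes W^{G\times G}=0,\qquad H^1(\Delta;W)=H^2(\Delta;W)=0.$$
Excision and the exact sequence of the pair give
$$H^k(C,\partial C;W)\cong H^k(M^2,\Delta;W)=0\qquad(k=2,3).$$

Pull $\nu_\tau e$ back to a collar and cut it off, obtaining a form $\omega_0$ on $C$. Then $d\omega_0$ has compact support in the interior of $C$. By the case $k=3$, we have $d\omega_0=d\eta$ for some $\eta$ with compact support in the interior. So $\omega_0-\eta$ is a propagator, and it equals $\nu_\tau e$ on a smaller collar.

By the case $k=2$, any two propagators differ by $d\xi$ with $\xi|_{\partial C}=0$. Stokes' theorem shows that $\Theta_B$ is independent of each $\omega_i$. We may therefore take all three equal to one form $\omega$. Since 2-forms commute, $\Theta_B$ depends only on the symmetrization of $B$.

**Step 2: framings.** Given framings $\tau_0$ and $\tau_1$, use them to glue the two ends of $[0,1]\times TM$. This gives an oriented rank 3 bundle $V$ over $S^1\times M$. Let $\chi$ be the Euler class of the vertical tangent bundle of its sphere bundle.

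On the glued slice $M\times S^2$, the class $\chi/2$ is that of the area form. So $\chi/2$ has a representative $\beta$ which, viewed on $[0,1]\times\partial C$, equals $\nu_{\tau_i}$ near $\{i\}\times\partial C$ for $i=0,1$.

The pullback of $V$ to the sphere bundle is the vertical tangent bundle plus a trivial line. Hence $\chi^2$ is the pullback of $p_1(V)$. Since $\chi$ has fibre integral $2$,
$$\int\beta^3=\tfrac18\int\chi^3=\tfrac14\,p_1(V)[S^1\times M]=\delta(\tau_1)-\delta(\tau_0).$$
The last equality is the additivity of relative Pontryagin numbers.

Take a propagator for $\tau_0$ that equals $\nu_{\tau_0}e$ on a collar $[0,1]\times\partial C$, with $\{1\}\times\partial C$ the boundary of $C$. Replace it on this collar by $\beta e$. The result is a propagator for $\tau_1$. Since $\nu_{\tau_0}^3=0$, the integral of $B(\omega,\omega,\omega)$ changes by $(\int\beta^3)B(e,e,e)$. This cancels the change in the correction term.

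Thus $\Theta_B(f)$ depends only on the oriented $G$-manifold $\Sigma$. Equivalent maps $f$ give isomorphic oriented covers, so $\Theta_B$ is well defined on $\mathcal H(Y)$.

**Step 3: inversion.** We have $\iota(gkh^{-1})=h\,\iota(k)\,g^{-1}$ for $k\in K$. So the map $(x,y,k)\mapsto(y,x,\iota k)$ of $\Sigma\times\Sigma\times K$ induces an involution $R$ of the flat bundle over $C$. It reverses the orientation of $C$, is antipodal on the spheres of $\partial C$, and fixes $e_K$. Hence $\omega'=-R^*\omega$ is again a propagator, and
$$\int_C[\omega',\omega',\omega']=\iota\int_C[\omega,\omega,\omega].$$
The correction term is fixed by $\iota$. By Step 1, $\widehat Z=\iota\widehat Z$, so $\widehat Z$ takes values in $\mathcal A(K)$.

**Step 4: universality.** Given $(E,v,\lambda)$, the action map $\rho\colon K\to\operatorname{End}E$ is $G\times G$-equivariant. It sends $e_K$ to $\mathrm{id}$, because $E^G=0$. So it sends propagators to propagators. Hence $J_{E,v,\lambda}=w\circ\widehat Z$, where $w$ is the functional on $\mathcal S(K)$ obtained by symmetrizing
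$$(x,y,z)\longmapsto\lambda\big((\rho x\otimes\rho y\otimes\rho z)v\big).\tag{9}$$
By Step 3, we may restrict $w$ to $\mathcal A(K)$.

Conversely, let $w\in\mathcal A(K)^*$, and extend it linearly to $\mathcal S(K)$. Take $E=K$ with $G$ acting by left multiplication, so that $E^G=0$. Put
$$v=\frac1{|G|}\sum_g(ge_K)^{\otimes3},\qquad\lambda(x\otimes y\otimes z)=w[x,y,z].$$
Both are $G$-invariant. Since $e_K$ is the identity element of the ideal $K$, the map (9) becomes
$$\frac1{|G|}\sum_gw[xg,yg,zg]=w[x,y,z].$$
Thus $w\circ\widehat Z=J_{K,v,\lambda}$. ∎
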